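\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fL}{\mathfrak{L}_{\alpha}}
\newcommand{\fK}{\mathfrak{K}_{\alpha}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
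\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Exact boundary decay for non-symmetric stable-like operators]
{Exact boundary decay in the Dirichlet problem\\
for non-symmetric stable-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for stable-like operators of order
$\alpha\in(1,2)$ with drift, whose kernels are H\"older continuous in the state
and merely measurable in the jump variable. Neither symmetry nor homogeneity is
assumed. We prove classical solvability with the full Schauder gain in Lipschitz
domains. In $C^{1,\mathrm{Dini}}$ domains we determine the exact rate at which
solutions vanish at the boundary. The rate is an explicit function of the
argument of the symbol, and need not be a power of the distance. This yields a
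necessary and sufficient condition for $C^{\alpha/2}$ regularity up to the
boundary. The same formula gives two-sided estimates of mean exit times from
$C^{1,\beta}$ domains for every $\alpha\in(0,2)$, and for state dependent
L\'evy measures which may be singular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Markov processes with jumps are generated by non-local operators, and the way
such a process leaves a domain is reflected in the boundary behavior of
solutions of the corresponding equations. Let $X$ be a process in $\Rd$ with
generator $\I$, and let $\tau(D)$ be its exit time from a bounded open set $D$.
The function $u(x)=\Exp_x\bigl[\int_0^{\tau(D)}f(X_t)\,\D t\bigr]$ is the
natural candidate for a solution of
\begin{equation}\label{Dir}
\I u=-f\quad\text{in } D\,,\qquad u=0\quad\text{in } D^c\,.
\end{equation}
For the isotropic $\alpha$-stable process, a smooth domain and $f\equiv1$, it is
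comparable to $d_x^{\alpha/2}$, where $d_x=\dist(x,\partial D)$. The purpose of
this paper is to find what replaces $d_x^{\alpha/2}$ when the generator is not
invariant under reflections, dilations or translations.

We are primarily interested in the operators
\begin{equation}\label{op}
\I u(x)=b(x)\cdot\nabla u(x)+\int_{\Rd}\bigl(u(x+z)-u(x)-z\cdot\nabla u(x)\bigr)
\frac{k(x,z)}{|z|^{d+\alpha}}\,\D z\,,\qquad \alpha\in(1,2)\,,
\end{equation}
where $k$ lies between two positive constants, and $b$ and $k$ are H\"older
continuous in $x$ with exponent $\beta\in(0,1)$, $\alpha+\beta\neq2$.
Truncating the term $z\cdot\nabla u$ at $|z|=1$ gives the same class of
operators, since it only changes $b$. Bass \cite{Bass} proved Schauder estimates
for them in $\Rd$, and asked for interior and boundary estimates in domains.
Arapostathis, Biswas and Caffarelli \cite[Theorem~6.1]{ABC} solved \eqref{Dir}
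in $C^2$ domains, assuming that
\begin{equation}\label{ABCcond}
\sup_{x\in\bar D}\,\int_{\Rd}\bigl(|z|^{\alpha-\theta}\wedge1\bigr)
\frac{|k(x,z)-k(x,0)|}{|z|^{d+\alpha}}\,\D z<\infty
\end{equation}
for some $\theta>0$, and also that $|k(x,z)-k(x,0)|\le C|z|^\theta$ if
$\beta\ge\alpha/2$. They obtained a $C^{\alpha+\beta}$ estimate with weight
$d_x^r$ for each $r<\alpha/2$. They reached $r=\alpha/2$ when $b=0$, $k$ is even
in $z$, and $\theta>\alpha/2$.

Our main result, Theorem~\ref{Tmain}, removes both hypotheses on the dependence
of $k$ on $z$, allows $C^{1,\mathrm{Dini}}$ domains, and identifies the optimal
weight. Let
\[
\psi(x,\xi)=\int_{\Rd}\bigl(1-\E^{i\xi\cdot z}+i\xi\cdot z\bigr)
\frac{k(x,z)}{|z|^{d+\alpha}}\,\D z
\]
be the symbol of the non-local part. For $x\in D$ let $x^*$ be a nearest
boundary point and $n(x^*)$ the inner unit normal there, and put
\begin{equation}\label{Phi}
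\Phi(x):=d_x^{\alpha/2}\,\exp\biggl(-\frac1\pi\int_1^{1/d_x}
\arg\psi\bigl(x^*,\tau\, n(x^*)\bigr)\,\frac{\D\tau}{\tau}\biggr)\,.
\end{equation}
We show that for $f\in C^\beta(\bar D)$ the problem \eqref{Dir} has a unique
classical solution, which obeys a $C^{\alpha+\beta}$ estimate with weight
$\Phi$. Moreover,
\begin{equation}\label{twosided}
c\,\Phi\le u\le C\,\Phi\quad\text{in } D\,,\qquad
\text{whenever } f\ge0\,,\ f\not\equiv0\,.
\end{equation}
Consequently, the solutions belong to $C^{\alpha/2}(\Rd)$ precisely when the
integrals in \eqref{Phi} are bounded below (Corollary~\ref{Ccrit}). This is the
case under \eqref{ABCcond}, so the endpoint $r=\alpha/2$ holds for the whole
class of \cite{ABC}, with drift and without symmetry (Corollary~\ref{Codd}). In
general $\Phi$ can contain logarithmic factors, and $\log u(x)/\log d_x$ need
not converge along a normal (Example~\ref{Ex}).

The boundary estimates do not depend on the particular form \eqref{op}. In
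Theorem~\ref{Tbdry} we prove them for all $\alpha\in(0,2)$ and for L\'evy
measures $\nu(x,\D z)$ which may be singular, provided the boundary is
$C^{1,\beta}$ and the symbol is H\"older continuous in $x$. In this generality
we obtain $\Exp_x[\tau(D)]\asymp\Phi(x)$ (Theorem~\ref{Texit}).

Several results on these questions have appeared since \cite{ABC}. Zhang and
Zhao \cite{ZZ}, who study the parabolic problem and also treat $\alpha\le1$,
dispense with \eqref{ABCcond} in $C^2$ domains. They obtain an upper bound
$d_x^{\theta_0}$ with an unspecified $\theta_0<\alpha/2$, and for
$C^{\alpha+\beta}$ regularity with $\beta>\theta_0$ they require $k$ to be
H\"older continuous in $z$. Exact rates have been found under symmetry or under
scale invariance of the leading part. For the fractional Laplacian see
\cite{RS}, and \cite{CKS} when a drift is present. Ros-Oton and Weidner
\cite{RW} established the rate $d_x^{\alpha/2}$ for $k=k(z)$ even and $b=0$.
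Grube and Ros-Oton \cite{GR} have recently extended this to all symmetric,
translation invariant L\'evy operators of order $\alpha$. Symmetric operators in
divergence form are treated by Kim and Weidner \cite{KW}, and state dependent
rectilinear stable processes in balls by Kulczycki and Ryznar \cite{KR}. The
role of the Dini condition for symmetric stable operators is studied in
\cite{CS,Grube}. For non-symmetric strictly stable L\'evy processes,
Juszczyszyn \cite{Jus} and Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV}
found a power of $d_x$ whose exponent depends on the normal.

Formula \eqref{Phi} reduces to the rate of \cite{GR,RW} when $\arg\psi=0$, and
to that of \cite{DRSV,Jus} when $\arg\psi$ is constant on rays. To our
knowledge, \eqref{twosided} is new already for non-symmetric, inhomogeneous
$k=k(z)$, and also for $k(x,z)$ which is even but only measurable in $z$. We do
not recover everything in those papers. In particular, we do not study the
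H\"older continuity of quotients of solutions, and for singular symmetric
measures \cite{GR} admits somewhat rougher boundaries than $C^{1,\beta}$.

The proof starts from the renewal function of a ladder height process. Its
harmonicity goes back to Silverstein \cite{Sil}, and it serves as a barrier for
isotropic processes in \cite{BGR,KSV}. We estimate it by a Poisson integral for
the Wiener--Hopf factors, in the tradition of \cite{BD}. The product of the two
renewal functions was estimated by Grzywny \cite{Grz}, and the factorization is
used in \cite{GR} to prove a Liouville theorem. Without symmetry the rate varies
along the boundary, so a barrier made from one renewal function can be sharp at
one boundary point only. We therefore construct barriers point by point. They
have to satisfy their inequality only where the one-dimensional profile exceeds
the square of the distance to the chosen point. In that region all errors can be
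expressed through the profile itself, and we absorb them by composing with a
concave or a convex function, as in classical proofs of the Hopf lemma under
Dini conditions. As for interior regularity, it can fail for rough kernels when
the exterior data are merely bounded \cite{Serra}. What we use is that solutions
of \eqref{Dir} are $\beta$-H\"older continuous in the $L^1$ sense across the
boundary. This develops the boundary layer estimate in \cite[Lemma~6.1]{ABC}.

Section~\ref{S2} describes the classes of operators. Section~\ref{S3} solves
\eqref{Dir} in Lipschitz domains. The one-dimensional problem is analyzed in
Section~\ref{S4}, and the barriers are built in Section~\ref{S5}.
Section~\ref{S6} contains the main theorem and its consequences, and
Section~\ref{S7} the probabilistic results.

\subsection{Notation}
We write $B_r(x)$ for the open ball, and $B_r=B_r(0)$. For $\sigma\ge0$,
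$C^\sigma$ is the usual H\"older space with its full norm, and $H^m$ is the
$L^2$ Sobolev space. By $j_\eta$ we denote a standard mollifier supported in
$B_\eta$. The letters $c,C$ stand for positive constants which may change from
line to line, and $f\asymp g$ means $cg\le f\le Cg$. Arguments and logarithms of
complex numbers are principal values. A \emph{Dini modulus} is a bounded
nondecreasing $\omega\colon(0,\infty)\to(0,\infty)$ with
$\int_0^1\omega(r)\,\D r/r<\infty$.

Throughout, $D\subset\Rd$ is bounded and open. It is called Lipschitz
(respectively $C^{1,\mathrm{Dini}}$) if near each boundary point it is the
region above the graph of a Lipschitz function (respectively of a function whose
gradient has a Dini modulus of continuity). We set
$\sd(x)=d_x=\dist(x,\partial D)$ for all $x\in\Rd$. For $x\in D$ let
$u_x(y):=u(x+d_xy/4)$. Given a weight $w\colon D\to(0,\infty)$, define
\[
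\norm{u}_{\sigma;w}:=\sup_{x\in D}\,\frac{\norm{u_x}_{C^\sigma(B_1)}}{w(x)}\,.
\]
Thus $\norm{u}_{\sigma;w}$ controls $|u|/w$, and also $\sd|\nabla u|/w$ if
$\sigma\ge1$. For $w=\sd^r$ with $0<r<1<\sigma$ it is equivalent to the weighted
norm with superscript $(-r)$ used in \cite{ABC,RS}.

\section{Preliminaries}\label{S2}

Let $\alpha\in(0,2)$. Put $z^{(\alpha)}=0$ if $\alpha<1$,
$z^{(\alpha)}=z\one_{\{|z|\le1\}}$ if $\alpha=1$, and $z^{(\alpha)}=z$ if
$\alpha>1$. We consider
\[
\I u(x)=b(x)\cdot\nabla u(x)+\int_{\Rd}\dd u(x;z)\,\nu(x,\D z)\,,\qquad
\dd u(x;z):=u(x+z)-u(x)-z^{(\alpha)}\cdot\nabla u(x)\,.
\]
The coefficients are Borel, and are defined at least for $x\in\bar D$.

\begin{definition}\label{DL}
We write $\I\in\fL(\lambda)$ if, for all $x$, all $0<r<R$ and all unit vectors
$e$, the following hold.
\begin{itemize}
\item[(a)] $\nu(x,\{|z|>r\})\le\lambda r^{-\alpha}$ and
$\nu(x,\{e\cdot z>r\})\ge\lambda^{-1}r^{-\alpha}$.
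\item[(b)] $|b(x)|\le\lambda$. If $\alpha<1$, then $b=0$. If $\alpha=1$, then
$\bigl|\int_{r<|z|\le R}z\,\nu(x,\D z)\bigr|\le\lambda$.
\end{itemize}
\end{definition}

\begin{definition}
For $\alpha\in(1,2)$, let $\fK(\lambda)$ consist of the operators \eqref{op}
with $|b|\le\lambda$ and $\lambda^{-1}\le k\le\lambda$. Let
$\fK(\beta,\lambda)$ consist of those which also satisfy
\[
|b(x)-b(y)|+|k(x,z)-k(y,z)|\le\lambda|x-y|^\beta\qquad\text{for all } x,y,z\,.
\]
\end{definition}

Clearly $\fK(\lambda)\subset\fL(C\lambda)$. The \emph{principal part} of
$\I\in\fL(\lambda)$ is $L:=\I-b\cdot\nabla$ if $\alpha>1$, and $L:=\I$ if
$\alpha\le1$. Let $L_x$ be the translation invariant operator obtained by
freezing the coefficients of $L$ at $x$. The symbol is defined by
$L_x\E^{i\xi\cdot y}=-\psi(x,\xi)\E^{i\xi\cdot y}$.

By (a), the integral of $|z|^q$ against $\nu(x,\cdot)$ is at most
$Cr^{q-\alpha}$ over $B_r$ if $q>\alpha$, and over $B_r^c$ if $0\le q<\alpha$.
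Hence Taylor's formula gives, for $\sigma\in(\alpha,2]$ and $r>0$,
\begin{equation}\label{basic}
|L_xg(y)|\le Cr^{-\alpha}\norm{g(y+r\,\cdot)}_{C^\sigma(B_1)}
+\int_{|z|\ge r}|g(y+z)|\,\nu(x,\D z)\,.
\end{equation}
Also, $\nu(x,\{r/K<e\cdot z\le r\})\ge r^{-\alpha}$ for a large
$K=K(\alpha,\lambda)$. Taking $r=1/|\xi|$ in these two estimates, we obtain
\begin{equation}\label{sector}
c|\xi|^\alpha\le\Re\psi(x,\xi)\le|\psi(x,\xi)|\le C|\xi|^\alpha\,.
\end{equation}
In particular $|\arg\psi|<\pi/2$. For a unit vector $e$ and $r,t>0$ we define
\begin{equation}\label{phi}
\gamma_{x,e}(r):=\frac\alpha2+\frac1\pi\arg\psi(x,e/r)\,,\qquad
\varphi_{x,e}(t):=\exp\int_1^t\gamma_{x,e}(r)\,\frac{\D r}{r}\,.
\end{equation}
Then \eqref{Phi} reads $\Phi(x)=\varphi_{x^*,n(x^*)}(d_x)$, and we use this
definition for all $\I\in\fL(\lambda)$.

On functions of $e\cdot y$, the operator $L_x$ acts as a translation invariant
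operator $A$ on $\R$ with symbol $\psi(x,\tau e)$. We call $A$ the
\emph{projection} of $L_x$ along $e$. Its L\'evy measure is the image of
$\nu(x,\cdot)$ under $z\mapsto e\cdot z$, restricted to $\R\setminus\{0\}$. We
have $A\in\fL(3\lambda)$; for $\alpha=1$ this uses
$\int_{|e\cdot z|\le r<|z|}|e\cdot z|\,\nu(x,\D z)\le\lambda$. If
$\I\in\fK(\lambda)$, then $A\in\fK(C\lambda)$. The \emph{dilations} of $A$, with
symbols $R^\alpha\psi(x,\tau e/R)$, lie in the same classes with the parameter
at most doubled.

Finally we record the maximum principle. Let $O$ be bounded and open, and let
$v\in C_b(\Rd)\cap C^\sigma_{\rm loc}(O)$ with $\sigma>\alpha$. If $\I v\ge0$ in
$O$ and $v\le0$ in $O^c$, then $v\le0$. Indeed, at a positive maximum $x\in O$
we would have $\I v(x)\le-v(x)\,\nu(x,\{|z|>\diam O\})<0$.

\section{Classical solutions in Lipschitz domains}\label{S3}

In this section $\alpha\in(1,2)$, $\beta\in(0,1)$, $\alpha+\beta\neq2$, and
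$\I\in\fK(\beta,\lambda)$. When the coefficients are defined on $\Rd$,
\cite[Theorem~1.2 and Corollary~5.2]{Bass} give
\begin{equation}\label{Bass}
c\norm{\I v}_{C^\beta(\Rd)}\le\norm{v}_{C^{\alpha+\beta}(\Rd)}
\le C\bigl(\norm{\I v}_{C^\beta(\Rd)}+\norm{v}_\infty\bigr)\,,
\qquad v\in C^{\alpha+\beta}(\Rd)\,,
\end{equation}
with constants depending on $d,\alpha,\beta,\lambda$. The operator in
\cite{Bass} differs from ours by a first order term with $C^\beta$ coefficients.
That term is absorbed by interpolation, because $1+\beta<\alpha+\beta$.

\subsection{Interior estimates}
We measure the non-local contribution by
\[
\norm{u}_*:=\int_{\Rd}\frac{|u(y)|\,\D y}{(1+|y|)^{d+\alpha}}\,,\qquad
T(u):=\norm{u}_*+\sup_{0<|h|\le1}\frac{\norm{u(\cdot+h)-u}_*}{|h|^\beta}\,.
\]

\begin{lemma}\label{Lloc}
Let the coefficients be defined on $\bar B_2$, and let
$u\in C^{\alpha+\beta}(\bar B_2)$ satisfy $T(u)<\infty$. Then, with
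$C=C(d,\alpha,\beta,\lambda)$,
\begin{align}
\norm{u}_{C^{\alpha+\beta}(B_1)}&\le
C\bigl(\norm{\I u}_{C^\beta(B_2)}+\norm{u}_{L^\infty(B_2)}+T(u)\bigr)\,,
\label{loc1}\\
\norm{\I u}_{C^\beta(B_1)}&\le
C\bigl(\norm{u}_{C^{\alpha+\beta}(B_2)}+T(u)\bigr)\,.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Extend the coefficients to $\Rd$ by composing with the nearest point projection
onto $\bar B_2$. Let $1\le r<R\le2$ and $\delta=(R-r)/4$. Take a standard
cut-off $\chi$, equal to $1$ on $B_r$ and supported in $B_{r+\delta}$. Below,
$N$ denotes exponents which depend only on $d,\alpha,\beta$. Put
\begin{align*}
\I_\delta g(x)&:=\int_{|z|\le\delta}\dd g(x;z)\,\nu(x,\D z)
+\Bigl(b(x)-\int_{|z|>\delta}z\,\nu(x,\D z)\Bigr)\cdot\nabla g(x)\,,\\
Jg(x)&:=\int_{|z|>\delta}g(x+z)\,\nu(x,\D z)\,,\\
\Gamma(x)&:=\int_{|z|\le\delta}\bigl(\chi(x+z)-\chi(x)\bigr)
\bigl(u(x+z)-u(x)\bigr)\,\nu(x,\D z)\,.
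\end{align*}
Then
\[
\I(\chi u)-\chi\I u=u\,\I_\delta\chi+\Gamma+J(\chi u)-\chi Ju\,.
\]
The first two terms on the right vanish outside $B_{r+2\delta}$. The product of
increments in $\Gamma$ has $C^\beta$ norm in $x$ at most
$C\delta^{-N}|z|^2\norm{u}_{C^{1+\beta}(B_R)}$. Hence the first three terms are
bounded in $C^\beta(\Rd)$ by $C\delta^{-N}\norm{u}_{C^{1+\beta}(B_R)}$.

For $x\in B_2$ and $|z|>\delta$ we have $1+|x+z|\le C|z|/\delta$. Thus
$|Ju(x)|\le C\delta^{-N}\norm{u}_*$, and for $|h|\le1$,
\[
|Ju(x+h)-Ju(x)|\le\lambda\int_{|z|>\delta}
\frac{|u(x+h+z)-u(x+z)|+|h|^\beta|u(x+z)|}{|z|^{d+\alpha}}\,\D z
\le C\delta^{-N}T(u)|h|^\beta.
\]
Altogether,
\[
\norm{\I(\chi u)-\chi\I u}_{C^\beta(\Rd)}\le
C\delta^{-N}\bigl(\norm{u}_{C^{1+\beta}(B_R)}+T(u)\bigr)\,.
\]
With the first inequality in \eqref{Bass} this gives \eqref{loc2}. With the
second inequality and interpolation it gives
\[
\norm{u}_{C^{\alpha+\beta}(B_r)}\le\tfrac12\norm{u}_{C^{\alpha+\beta}(B_R)}
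+C(R-r)^{-N}\bigl(\norm{\I u}_{C^\beta(B_2)}+\norm{u}_{L^\infty(B_2)}+T(u)\bigr).
\]
Iterating along the radii $2-\vartheta^j$, $j\ge0$, where $\vartheta\in(0,1)$
and $\vartheta^N>1/2$, we obtain \eqref{loc1}.
\end{proof}

A weight $w$ is called \emph{admissible} with constant $K$ if
\begin{equation}\label{adm}
w(y)\le K\,w(x)\bigl(1+|x-y|/d_x\bigr)^{(\alpha+1)/2}
\qquad\text{for all } x,y\in D\,.
\end{equation}
The weights $\sd^\varepsilon$, $0<\varepsilon\le1$, are admissible. A positive
linear combination of weights with constant $K$ again has constant $K$. If $w$
is admissible, then replacing $B_1$ by $B_2$ in the norms with weight $w$ or
$w\sd^{-\alpha}$ gives equivalent norms, by a covering argument.

\begin{lemma}\label{Lweight}
Let $D$ be Lipschitz and $w$ admissible. If $u=0$ in $D^c$ and
$\norm{u}_{\alpha+\beta;w}<\infty$, then
\[
c\norm{\I u}_{\beta;w\sd^{-\alpha}}\le\norm{u}_{\alpha+\beta;w}\le
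C\bigl(\norm{\I u}_{\beta;w\sd^{-\alpha}}+\norm{u}_{0;w}\bigr)\,,
\]
with constants depending only on $d,\alpha,\beta,\lambda,K$ and $D$.
\end{lemma}

\begin{proof}
Fix $x\in D$ and let $r=d_x/4$. We claim that
\begin{equation}\label{tail}
T(u_x)\le C\,w(x)\norm{u}_{\beta;w}\,.
\end{equation}
Let $|h|\le r\le R$, and put
$M_R=w(x)(R/r)^{(\alpha+1)/2}\norm{u}_{\beta;w}$. By \eqref{adm}, $|u|\le CM_R$
on $B_{2R}(x)$. Moreover,
\[
|u(y+h)-u(y)|\le CM_R\,(|h|/d_y)^\beta\,,\qquad y\in B_R(x)\setminus\partial D\,.
\]
Indeed, if $|h|\ge d_y/4$, this follows from the bound on $|u|$. Otherwise it
follows from the H\"older seminorm of $u_y$ when $y\in D$, and the left side
vanishes when $y\notin D$. Since $D$ is Lipschitz,
$|\{y\in B_R(x):d_y<t\}|\le CtR^{d-1}$ for $t\le R$. As $\beta<1$, this implies
$\int_{B_R(x)}d_y^{-\beta}\,\D y\le CR^{d-\beta}$. The mean of $|u(\cdot+h)-u|$
over $B_R(x)$ is therefore at most $CM_R(|h|/r)^\beta$. Take $R=2^jr$, multiply
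by $2^{-j\alpha}$, and sum over $j\ge0$. The series converges because
$(\alpha+1)/2<\alpha$, and \eqref{tail} follows.

The operator with kernel $k(x+ry,rz)$ and drift $r^{\alpha-1}b(x+ry)$ belongs to
$\fK(\beta,C\lambda)$, and it maps $u_x$ to $r^\alpha(\I u)_x$. Apply
Lemma~\ref{Lloc} to it, use \eqref{tail}, and take the supremum over $x$. The
proof is completed by the interpolation inequality
$\norm{u}_{\beta;w}\le\eta\norm{u}_{\alpha+\beta;w}+C_\eta\norm{u}_{0;w}$.
\end{proof}

\subsection{Existence}
A small power of the distance is a supersolution. Barriers of this kind are
standard (compare \cite{ZZ}), and we include the short argument.

\begin{lemma}\label{Leps}
Let $D$ be Lipschitz. There exist $\varepsilon\in(0,1)$ and
$v\in C(\Rd)\cap C^\infty(D)$, with $v=0$ in $D^c$ and $v\asymp\sd^\varepsilon$
in $D$, such that $\I v\le-\sd^{\varepsilon-\alpha}$ in $D$ for every
$\I\in\fK(\lambda)$.
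\end{lemma}

\begin{proof}
Let $\varrho$ be a regularized distance \cite[Chapter~VI]{Stein}, extended by
zero to $D^c$. Thus $\varrho\asymp\sd$ and
$|\nabla\varrho|+\sd|D^2\varrho|\le C$ in $D$. Fix $x\in D$, and let $r=d_x/2$
and $g=(\varrho/\varrho(x))^\varepsilon-1$. Then
$\norm{g(x+r\,\cdot)}_{C^2(B_1)}\le C\varepsilon$. Since
$t^\varepsilon-1\le\varepsilon t$, we have $g(x+z)\le C\varepsilon|z|/r$ for
$|z|\ge r$. Also $g=-1$ on $D^c$, and $|B_{2d_x}(x)\setminus D|\ge c\,d_x^d$.
Hence $\I g(x)\le(C\varepsilon-c)d_x^{-\alpha}$, with $c$ and $C$ independent of
$\varepsilon$. For small $\varepsilon$, a multiple of $\varrho^\varepsilon$ has
the required properties.
\end{proof}

\begin{theorem}\label{Texist}
Let $D$ be Lipschitz, $\I\in\fK(\beta,\lambda)$ and $f\in C^\beta(\bar D)$. Then
\eqref{Dir} has a unique solution
$u\in C^{\alpha+\beta}_{\rm loc}(D)\cap C(\Rd)$. With $\varepsilon$ as in
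Lemma~\ref{Leps},
\[
\norm{u}_{\alpha+\beta;\sd^\varepsilon}\le C\norm{f}_{C^\beta(\bar D)}\,,\qquad
\norm{u}_\infty\le C\norm{f}_\infty\,.
\]
\end{theorem}

\begin{proof}
Uniqueness and the second estimate follow from the maximum principle and
Lemma~\ref{Leps}. Let $\mathcal X$ be the Banach space of functions vanishing in
$D^c$ with finite norm $\norm{\cdot}_{\alpha+\beta;\sd^\varepsilon}$. Let
$\mathcal Y\supset C^\beta(\bar D)$ be the space of functions on $D$ with finite
norm $\norm{\cdot}_{\beta;\sd^{\varepsilon-\alpha}}$. For $u\in\mathcal X$,
Lemma~\ref{Leps} gives
$\norm{u}_{0;\sd^\varepsilon}\le C\norm{\I u}_{\mathcal Y}$. By
Lemma~\ref{Lweight}, $\norm{u}_{\mathcal X}\asymp\norm{\I u}_{\mathcal Y}$
uniformly over the convex set $\fK(\beta,\lambda)$. By the method of continuity
it suffices to show that $\I_0\colon\mathcal X\to\mathcal Y$ is onto, where
$\I_0$ has $k\equiv1$ and $b=0$.

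The operator $\I_0$ is a multiple of the fractional Laplacian. For it, bounded
solutions with $C^\beta$ right side are locally $C^{\alpha+\beta}$, and
\eqref{loc1} holds with $\norm{u}_*$ in place of $T(u)$
\cite[Corollaries~2.4 and~2.5]{RS}. Given $g\in\mathcal Y$, choose cut-offs
$0\le\chi_m\le1$ in $C_c^\infty(D)$ with $\chi_m=1$ on $D\cap\{\sd>1/m\}$. The
Green potential $u_m$ of $\chi_mg$ solves $\I_0u_m=-\chi_mg$ in $D$ and vanishes
in $D^c$. It is continuous on $\Rd$, because $D$ has the exterior cone property.
By Lemma~\ref{Leps}, $|u_m|\le C\norm{g}_{\mathcal Y}\,\sd^\varepsilon$. By the
interior estimate, a subsequence converges uniformly on $\Rd$, and in
$C^{\alpha+\beta/2}_{\rm loc}(D)$, to a solution $u$ of $\I_0u=-g$ with the same
bound. Then $\norm{u_x}_*\le C\norm{g}_{\mathcal Y}\,d_x^\varepsilon$, and the
interior estimate applied to $u_x$ shows that $u\in\mathcal X$.
\end{proof}

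\section{A harmonic function on the half-line}\label{S4}

Let $\alpha\in(0,2)$, and let $A\in\fL(\lambda)$ be a translation invariant
operator on $\R$ which equals its principal part. We denote its L\'evy measure
by $\nu$, its symbol by $\psi$, and the function in \eqref{phi} with $e=1$ by
$\varphi$. Constants in this section depend only on $\alpha$ and $\lambda$.

\begin{theorem}\label{T1d}
There exist $p\in(0,\frac12]$, an exponent $\sigma\in(\alpha,\alpha+\frac p4)$
such that $(\alpha,\sigma]$ contains no integer, and a continuous nondecreasing
function $V$ on $\R$, vanishing on $(-\infty,0]$, with the following properties.
\begin{itemize}
\item[(a)] $V\asymp\varphi$ on $(0,\infty)$, and $|V(t)-V(t')|\le V(|t-t'|)$ for
all $t,t'\in\R$.
\item[(b)] $c(R/r)^p\le V(R)/V(r)\le C(R/r)^{\alpha-p}$ for $0<r\le R$.
\item[(c)] $AV(t)=0$ and $\norm{V(t+\frac t4\,\cdot)}_{C^\sigma(B_1)}\le CV(t)$
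for $t>0$.
\item[(d)] If $A\in\fK(\lambda)$, the estimate in \textup{(c)} holds with
$C^{1+\sigma}$ in place of $C^\sigma$.
\end{itemize}
\end{theorem}

We use three facts from the fluctuation theory of the L\'evy process generated
by $A$. The first is the Wiener--Hopf factorization \cite[Chapter~VI]{Ber}:
\begin{equation}\label{WH}
\psi(\xi)=\kappa_+(-i\xi)\,\kappa_-(i\xi)\,,\qquad
\kappa_\pm(\zeta)=c_\pm+c'_\pm\zeta
+\int_0^\infty(1-\E^{-\zeta h})\,\Pi_\pm(\D h)\,,\quad\Re\zeta\ge0\,.
\end{equation}
Here $c_\pm,c'_\pm\ge0$, and $\kappa_\pm$ are the Laplace exponents of the
ascending and descending ladder height processes. Multiplying them by reciprocal
constants, we arrange that $\kappa_+(1)=\kappa_-(1)$. Second, the renewal
functions $V_\pm$, which vanish on $(-\infty,0)$ and are determined by
$\int_{[0,\infty)}\E^{-\zeta y}\,\D V_\pm(y)=1/\kappa_\pm(\zeta)$, are
subadditive and satisfy
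\begin{equation}\label{renewal}
V_\pm(t)\asymp1/\kappa_\pm(1/t)\,,\qquad t>0\,,
\end{equation}
with absolute constants \cite[Section~III.1]{Ber}. The third is Vigon's identity
\cite{Vig} (see also \cite[Chapter~5]{Don}):
\begin{equation}\label{Vigon}
\Pi_\pm\bigl((t,\infty)\bigr)=\int_{[0,\infty)}
\nu(\{h:\pm h>t+y\})\,\D V_\mp(y)\,,\qquad t>0\,.
\end{equation}
We take $V:=V_-$. Two lemmas precede the proof of the theorem.

\begin{lemma}\label{Lsize}
Parts \textup{(a)} and \textup{(b)} hold, and $V$ is continuous with $V(0)=0$.
Moreover, $V_+(t)V_-(t)\asymp t^\alpha$, and $V_+$ also satisfies \textup{(b)}.
\end{lemma}

\begin{proof}
The functions $\kappa_\pm$ are holomorphic with positive real part in
$\{\Re\zeta>0\}$, and continuous up to the imaginary axis. By \eqref{WH} they do
not vanish at $i\xi$ for $\xi\ne0$. Consider
\[
G:=\log\kappa_-+\log\kappa_+-\alpha\log\zeta\,,\qquad
F:=\log\kappa_--\log\kappa_+\,.
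\]
Both have bounded imaginary part. After a conformal map onto the disc they
therefore belong to the Hardy class with exponent $2$, and so they are the
Poisson integrals of their boundary values. By \eqref{sector},
$\Re G(i\xi)=\log(|\psi(\xi)|/|\xi|^\alpha)$ is bounded. Thus $|G|\le C$ on
$(0,\infty)$, and \eqref{renewal} gives $V_+(t)V_-(t)\asymp t^\alpha$.

Let $\vartheta(\xi)=\arg\psi(\xi)$, an odd function. By \eqref{WH},
$\Im F(i\xi)=\vartheta(\xi)$ modulo $2\pi$. The two numbers are equal, since
$|\Im F|\le\pi$ and $|\vartheta|<\pi/2$. The Poisson formula and the
Cauchy--Riemann equations give, for $x>0$,
\[
F'(x)=\partial_y\Im F(x+iy)\big|_{y=0}
=\frac4\pi\int_0^\infty\frac{x\,\xi\,\vartheta(\xi)}{(x^2+\xi^2)^2}\,\D\xi\,.
\]
Since $F(1)=0$,
\[
F(x)=\frac2\pi\int_0^\infty\Bigl(\frac{\xi^2}{1+\xi^2}
-\frac{\xi^2}{x^2+\xi^2}\Bigr)\vartheta(\xi)\,\frac{\D\xi}\xi
=\frac2\pi\int_1^x\vartheta(\xi)\,\frac{\D\xi}\xi+O(1)\,.
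\]
The last step holds because
$\int_0^\infty\bigl|\frac{\xi^2}{x^2+\xi^2}-\one_{\{\xi>x\}}\bigr|\,\D\xi/\xi$
is finite and independent of $x$. Therefore
\[
\log\kappa_-(x)=\tfrac12\bigl(F(x)+G(x)+\alpha\log x\bigr)
=-\log\varphi(1/x)+O(1)\,,
\]
and $V\asymp\varphi$ by \eqref{renewal}.

Next let $H(t)=\int_t^\infty V_-(y)y^{-1-\alpha}\,\D y$. By Tonelli's theorem,
Definition~\ref{DL}(a) and \eqref{Vigon},
\[
H(t)\le C\int_{[0,\infty)}\frac{\D V_-(y)}{(t+y)^\alpha}
\le C\,\Pi_+\bigl((t,\infty)\bigr)\le C\kappa_+(1/t)\le C\,V_-(t)t^{-\alpha}\,.
\]
The right side equals $-CtH'(t)$ almost everywhere. So $t^pH(t)$ is
nonincreasing for some $p\in(0,\frac12]$. Since also
$H(t)\ge V_-(t)t^{-\alpha}/\alpha$, the upper bound in (b) follows. The same
argument applies to $V_+$, and then $V_+V_-\asymp t^\alpha$ yields the lower
bound for both functions. In particular $V(0+)=0$. Subadditivity now gives the
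second part of (a), and the continuity of $V$.
\end{proof}

The next lemma is a version of Silverstein's theorem \cite{Sil}. We give a
direct proof of the form that we need.

\begin{lemma}\label{Lharm}
We have $AV=0$ on $(0,\infty)$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(0,\infty)$ and $\check g(\xi)=\int g(t)\E^{i\xi t}\,\D t$.
The formal adjoint of $A$ is given by
$A^*g(y)=-\frac1{2\pi}\int\psi(\xi)\check g(\xi)\E^{-i\xi y}\,\D\xi$. By (b) and
the bound $\int_{|h|>1}|h|^{\alpha-p}\nu(\D h)<\infty$, the function $V A^*g$ is
integrable. For $\eta>0$, Fubini's theorem gives
\begin{equation}\label{pairing}
\int\E^{-\eta y}\,V(y)\,A^*g(y)\,\D y=-\frac1{2\pi}\int
\frac{\kappa_+(-i\xi)\,\kappa_-(i\xi)}{(\eta+i\xi)\,\kappa_-(\eta+i\xi)}\,
\check g(\xi)\,\D\xi\,.
\end{equation}
From the representation in \eqref{WH},
\[
|\kappa_-(\eta+i\xi)-\kappa_-(i\xi)|\le\kappa_-(\eta)\le\Re\kappa_-(\eta+i\xi)\,,
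\]
and hence $|\kappa_-(i\xi)|\le2|\kappa_-(\eta+i\xi)|$. By \eqref{renewal} and
Lemma~\ref{Lsize}, we also have
$|\kappa_+(\zeta)|\le C\kappa_+(|\zeta|)\le C(|\zeta|^p+|\zeta|^\alpha)$ for
$\Re\zeta\ge0$. So we may let $\eta\to0$ in \eqref{pairing} by dominated
convergence:
\[
\int V A^*g\,\D y=-\frac1{2\pi}\int
\frac{\kappa_+(-i\xi)}{i\xi}\,\check g(\xi)\,\D\xi\,.
\]
The last integrand is holomorphic in $\{\Im\xi>0\}$, and continuous in its
closure away from $0$. There it is $O(|\xi|^{p-1})$ near $0$, and it decays
faster than any power at infinity. The integral vanishes by Cauchy's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1d}]
It remains to prove the estimates in (c) and (d). Once
$V\in C^\sigma_{\rm loc}(0,\infty)$, the function $AV$ is continuous on
$(0,\infty)$, and Lemma~\ref{Lharm} shows that it vanishes pointwise. We use
only monotonicity, subadditivity, (b) and Lemma~\ref{Lharm}. These properties
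persist when $V$ is replaced by $V(t\,\cdot)/V(t)$ and $A$ by a dilation. So we
may assume that $t=1$ and $V(1)=1$.

Let $m=\frac12+\frac p4$. For a bounded interval $Q$, $y\in\R$ and $0<h\le1$,
\[
\int_{Q+y}|V(\tau+h)-V(\tau)|^2\,\D\tau\le V(h)\cdot h\,V(|Q|+1)
\le C_Q\,h^{1+p}\,.
\]
Since $2m<1+p$, it follows that
$\norm{V}_{H^m(Q+y)}\le C_Q(1+|y|)^{\alpha-p}$. Write $A=A_0+J$, where
$Jg(y)=\int_{|h|>1/16}g(y+h)\,\nu(\D h)$. By Minkowski's inequality, $JV$ is
bounded in $H^m_{\rm loc}(\R)$. The operator $-A_0$ is the Fourier multiplier
\[
\psi_0(\xi)=\int_{|h|\le1/16}(1-\E^{i\xi h}+i\xi h)\,\nu(\D h)
+\nu(\{|h|>1/16\})-ib_0\xi\,,
\]
with $b_0$ real and $|b_0|\le C$. By \eqref{sector} and Definition~\ref{DL}(a),
$\Re\psi_0\ge c(1+|\xi|)^\alpha$. Using $|1-\E^{i\xi h}|\le2|\xi h|^{\alpha/2}$
and $1+\alpha/2>\alpha$, we get $|\psi_0'(\xi)|\le C(1+|\xi|)^{\alpha/2}$.

For $\chi\in C_c^\infty$, the commutator $[A_0,\chi]$ acts on Fourier transforms
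through a multiple of the kernel
$(\psi_0(\xi)-\psi_0(\eta))\hat\chi(\xi-\eta)$. This kernel is bounded by
$C_N(1+|\eta|)^{\alpha/2}(1+|\xi-\eta|)^{-N}$ for every $N$. So $[A_0,\chi]$
maps $H^l$ to $H^{l-\alpha/2}$ for every $l\in\R$. Suppose that $\chi$ is
supported in $(0,\infty)$, and that $\tilde\chi\in C_c^\infty(\R)$ equals $1$
within distance $1/8$ of the support of $\chi$. Then
\[
A_0(\chi V)=-\chi JV+[A_0,\chi](\tilde\chi V)\,.
\]
Thus a bound for $\tilde\chi V$ in $H^l$, with $l\le m+\alpha/2$, gives a bound
for $\chi V$ in $H^{l+\alpha/2}$. Apply this with $l=m$, and then with
$l=m+\alpha/2$ and smaller cut-offs. We obtain
$\norm{V}_{H^{m+\alpha}(1/2,3/2)}\le C$. Sobolev embedding proves (c) for any
$\sigma<\alpha+p/4$.

Now let $A\in\fK(\lambda)$. Being translation invariant, $A$ belongs to
$\fK(\beta,\lambda)$ for every $\beta$. The mollifications of $V$, and their
derivatives, are annihilated by $A$ on $[\frac12,\frac32]$. We apply
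\eqref{loc1} to them on this interval and pass to the limit. First choose
$\beta\in(2-\alpha,1)$. By monotonicity,
$\int_{-R}^R|V(y+h)-V(y)|\,\D y\le|h|V(R+1)$ for $|h|\le1$, so $T(V)\le C$.
After undoing the scaling we get
\[
y\,|V'(y)|+y^2|V''(y)|\le CV(y)\,,\qquad y>0\,.
\]
In particular $V$ is locally absolutely continuous on $\R$. Next choose
$\beta=\sigma-\alpha<p$, and let $|h|\le1$. The integral of $|V'(y+h)-V'(y)|$
over $\{y\le2|h|\}$ is at most $2V(3|h|)\le C|h|^\beta$. For $y>2|h|$ this
difference is at most $C|h|^\beta V(y)y^{-1-\beta}$. By (b) we conclude that
$T(V')\le C$, and \eqref{loc1} applied to $V'$ proves (d).
\end{proof}

\section{Barriers and estimates at a boundary point}\label{S5}

In this section $\alpha\in(0,2)$. The hypotheses concern a single boundary
point.

\begin{condition}\label{Cond}
We are given $x_0\in\partial D$, a unit vector $e$, $R_0\in(0,1]$, and a Dini
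modulus $\omega$. For all $x$ with $0<r:=|x-x_0|<R_0$,
\[
e\cdot(x-x_0)>r\,\omega(r)\ \Longrightarrow\ x\in D
\ \Longrightarrow\ e\cdot(x-x_0)\ge-r\,\omega(r)\,.
\]
In addition, one of the following alternatives holds for all such $x\in D$.
\begin{itemize}
\item[(K)] $\I\in\fK(\lambda)$, and $|k(x,z)-k(x_0,z)|\le\omega(r)$ for all $z$.
\item[(L)] $\I\in\fL(\lambda)$, and
$|\psi(x,\tau e)-\psi(x_0,\tau e)|\le\omega(r)|\tau|^\alpha$ for all
$\tau\in\R$, where $\omega(r)=\lambda(r\wedge1)^\beta$ for some $\beta>0$.
\end{itemize}
\end{condition}

Constants in this section depend only on $d,\alpha,\lambda,R_0$ and $\omega$. We
take $x_0=0$ and write $\varphi=\varphi_{0,e}$.

\begin{theorem}\label{Tbdry}
Under Condition~\ref{Cond} there exist $r_0,\delta_0,c,C>0$ such that the
following holds. Let $u\in C_b(\Rd)$ be locally of class $C^{\alpha+\eta}$ in
$D\cap B_{R_0}$, for some $\eta>0$.
\begin{itemize}
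\item[(a)] If $u=0$ in $B_{R_0}\setminus D$, then
\[
|u(x)|\le C\bigl(\norm{u}_\infty+\norm{\I u}_{L^\infty(D\cap B_{R_0})}\bigr)\,
\varphi(|x|)\,,\qquad x\in D\,.
\]
\item[(b)] If $u\ge0$ in $\Rd$ and $\I u\le0$ in $D\cap B_{R_0}$, then, with
$\cK:=\{x\in D\cap\bar B_{R_0/2}:d_x\ge\delta_0\}$,
\[
u(te)\ge c\,\bigl(\inf\nolimits_{\cK}u\bigr)\,\varphi(t)\,,\qquad0<t<r_0\,.
\]
\end{itemize}
\end{theorem}

The proof is given after two lemmas. Let $A_x$ be the projection of $L_x$ along
$e$, and let $A$ be the projection at $x_0$. Let $V$, $p$ and $\sigma$ be given
by Theorem~\ref{T1d} for $A$. Since $V(1)\asymp1$, subadditivity and part (b) of
that theorem give
\begin{equation}\label{Vlow}
V(t)\ge c\,t\quad\text{and}\quad V(t)\ge c\,t^{\alpha-p}\,,\qquad0<t\le1\,.
\end{equation}
Put $a=p/2$ if $\alpha\le1$, and $a=\min\{p/2,\alpha-1\}$ if $\alpha>1$.

We first regularize $\omega$. The inequalities in Condition~\ref{Cond} remain
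true if $\omega$ is increased, so we may suppose that $\omega(1)\ge1$. Define
\[
\mathcal M\omega(r):=a\int_1^\infty\frac{\omega(r\tau)}{\tau^{1+a}}\,\D\tau
=a\,r^a\int_r^\infty\frac{\omega(\tau)}{\tau^{1+a}}\,\D\tau\,.
\]
Then $\mathcal M\omega\ge\omega$ is a Dini modulus, $r^{-a}\mathcal M\omega$ is
nonincreasing, and $r(\mathcal M\omega)'=a(\mathcal M\omega-\omega)$ almost
everywhere. We replace $\omega$ by $\mathcal M^3\omega$. From now on,
$\omega\in C^2(0,\infty)$ and
\begin{equation}\label{omega}
r\omega'+r^2|\omega''|\le C\omega\,,\qquad
\omega(Kr)\le K^a\omega(r)\ \ (K\ge1)\,,\qquad \omega(r)\ge r^a\ \ (r\le1)\,.
\end{equation}
In case (L) the new $\omega$ is still bounded by a multiple of a positive power
of $r$. Define
\[
\Theta(x):=2|x|\,\omega(|x|)\,,\qquad\rho_\pm(x):=e\cdot x\pm\Theta(x)\,,\qquad
U_\pm:=V\circ\rho_\pm\,.
\]
By \eqref{omega},
\begin{equation}\label{Theta}
|\nabla\Theta(x)|+|x|\,|D^2\Theta(x)|\le C\omega(|x|)\,.
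\end{equation}

\begin{lemma}\label{Lerror}
There exist $r_1,C_1>0$ and $\mu\in(0,1]$, with $\mu=1$ in case \textup{(K)},
such that
\[
|\I U_\pm(x)|\le C_1\,\omega(|x|)^\mu\,V(t)\,t^{-\alpha}
\]
whenever $x\in D\cap B_{r_1}$ and $t:=\rho_\pm(x)>0$.
\end{lemma}

\begin{proof}
Choose $r_1\le R_0/8$ so small that $|\nabla\Theta|\le1/2$ on $B_{2r_1}$ and
$\omega(r_1)\le8^{-7}$. Let $r=|x|$. Then $t\le2r$. If $\alpha>1$, the drift
contributes at most
\[
CV(t)/t\le Cr^{\alpha-1}V(t)t^{-\alpha}\le C\omega(r)V(t)t^{-\alpha}\,.
\]
So it suffices to estimate the principal part. Put
\[
E(z):=\pm\bigl(\Theta(x+z)-\Theta(x)\bigr)\,,\qquad
G(z):=V\bigl(t+e\cdot z+E(z)\bigr)-V(t+e\cdot z)\,.
\]
Since $AV(t)=0$,
\begin{equation}\label{split}
LU_\pm(x)=L_xG(0)+(A_x-A)V(t)\,.
\end{equation}
We bound $L_xG(0)$ by \eqref{basic} with radius $\ell:=t/8$. By \eqref{Theta},
\[
\norm{E(\ell\,\cdot)}_{C^2(B_1)}\le C\omega(r)\,t\,,\qquad
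|E(z)|\le C\omega(r+|z|)\,|z|\quad\text{for all } z\,.
\]

\emph{Step 1: small jumps.} For $|z|\le\ell$, both arguments of $V$ in $G$ lie
within $t/4$ of $t$. In case (K) we write
$G(z)=E(z)\int_0^1V'(t+e\cdot z+\tau E(z))\,\D\tau$, and Theorem~\ref{T1d}(d)
gives
\[
\norm{G(\ell\,\cdot)}_{C^\sigma(B_1)}\le C\omega(r)V(t)\,.
\]
In case (L), Theorem~\ref{T1d}(a)--(c) give
$\norm{G(\ell\,\cdot)}_{C^\sigma(B_1)}\le CV(t)$, and
$|G|\le V(|E|)\le C\omega(r)^pV(t)$ on $B_\ell$. With
$\sigma'=(\alpha+\sigma)/2$, interpolation yields
\[
\norm{G(\ell\,\cdot)}_{C^{\sigma'}(B_1)}\le
C\omega(r)^{p(1-\sigma'/\sigma)}V(t)\,.
\]

\emph{Step 2: large jumps.} For $j\ge0$ let $\ell_j=2^j\ell$,
$S_j=\{\ell_j\le|z|<2\ell_j\}$, and $\omega_j=\omega(r+2\ell_j)$. Then
$\omega_j\le C2^{ja}\omega(r)$, and $|E|\le\eta_j:=C\omega_j\ell_j$ on $S_j$.
Recall that $\omega$ is bounded. In case (L) we use
$|G|\le V(\eta_j)\le C\omega_j^pV(\ell_j)$, which gives
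\[
\int_{S_j}|G(z)|\,\nu(x,\D z)\le C\omega_j^p\,V(\ell_j)\,\ell_j^{-\alpha}\,.
\]
In case (K), the bound on the density and the monotonicity of $V$ give more:
\begin{align*}
\int_{S_j}|G(z)|\,\nu(x,\D z)&\le C\ell_j^{-1-\alpha}\int_{-2\ell_j}^{2\ell_j}
\bigl(V(t+h+\eta_j)-V(t+h-\eta_j)\bigr)\,\D h\\
&\le C\ell_j^{-1-\alpha}\,\eta_j\,V(t+2\ell_j+\eta_j)
\le C\omega_j\,V(\ell_j)\,\ell_j^{-\alpha}\,.
\end{align*}
Now $V(\ell_j)\ell_j^{-\alpha}\le C2^{-jp}V(t)t^{-\alpha}$, and $a<p$. The sum
over $j$ is therefore at most $C\omega(r)^pV(t)t^{-\alpha}$ in case (L), and at
most $C\omega(r)V(t)t^{-\alpha}$ in case (K).

\emph{Step 3: variation of the coefficients.} In case (K), by
Theorem~\ref{T1d}(b)--(c),
\[
|(A_x-A)V(t)|\le\omega(r)\int_{\Rd}
\frac{|V(t+e\cdot z)-V(t)-V'(t)\,e\cdot z|}{|z|^{d+\alpha}}\,\D z
\le C\omega(r)V(t)t^{-\alpha}\,.
\]
In case (L) we rescale so that $t=1$ and $V(1)=1$. The symbols of the dilated
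operators still differ by at most $\omega(r)|\xi|^\alpha$. Let
$N=\omega(r)^{-1/7}\ge8$ and $g=(V\one_{[0,N]})*j_{1/N}$. Then
$|\hat g(\xi)|\le CN^{1+\alpha}|\hat j_1(\xi/N)|$, and so
\[
|(A_x-A)g(1)|\le\omega(r)\int|\xi|^\alpha|\hat g(\xi)|\,\D\xi
\le C\omega(r)N^6=C/N\,.
\]
The difference $V-g$ has $C^{\sigma'}$ norm at most $CN^{\sigma'-\sigma}$ on
$(\frac78,\frac98)$. It is bounded by $V(1/N)\le CN^{-p}$ on $(-\infty,N-1]$,
and by $Cy^{\alpha-p}$ at points $y\ge N-1$. By \eqref{basic},
\[
|A_x(V-g)(1)|+|A(V-g)(1)|\le C\bigl(N^{\sigma'-\sigma}+N^{-p}\bigr)\,.
\]
Each of these bounds is a multiple of a positive power of $\omega(r)$. We undo
the scaling and insert Steps 1--3 into \eqref{split}.
\end{proof}

\begin{lemma}[Barriers]\label{Lbar}
There exist $r_0,\delta_0,c,C>0$ and uniformly continuous functions $W_\pm$ on
$\Rd$, with $|W_\pm|\le C$, for which the following holds. The open sets
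\[
O_+:=D\cap B_{r_0}\,,\qquad O_-:=\{W_->0\}\cap B_{r_0}
\]
lie in $D\cap B_{R_0}$, we have $W_\pm\in C^\sigma_{\rm loc}(O_\pm)$, and
$\pm\I W_\pm\le-1$ in $O_\pm$. Moreover:
\begin{itemize}
\item[(a)] $0\le W_+(x)\le C\varphi(|x|)$ for $x\ne0$, and $W_+\ge c$ on
$(D\cup B_{R_0}^c)\setminus O_+$.
\item[(b)] $W_-(te)\ge c\,\varphi(t)$ for $0<t\le r_0$, and
$\{W_->0\}\setminus O_-\subset\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varpi(v):=\omega(\sqrt v)^\mu$. In both cases (K) and (L) this is a Dini
modulus, and $\varpi(v/2)\ge\varpi(v)/2$. Given $M>0$, choose $v_1>0$ with
$M\int_0^{v_1}\varpi(\tau)\,\D\tau/\tau\le1/2$. Define $F_\pm$ on $[0,\infty)$
by
\[
F_\pm(0)=0\,,\qquad
F_\pm'(v)=1\mp M\int_0^{v\wedge v_1}\varpi(\tau)\,\frac{\D\tau}\tau\,.
\]
Then $F_+$ is concave, $F_-$ is convex, and $\frac12\le F'_\pm\le\frac32$. We
fix $M$ below, and afterwards take $r_0\le r_1$ small. In particular we require
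$U_\pm<v_1$ on $B_{r_0}$. Let
\[
\Sigma_\pm:=\{x\in D\cap B_{r_0}:U_\pm(x)>|x|^2\}\,.
\]
Fix $x\in\Sigma_\pm$, and write $t=\rho_\pm(x)$ and $v=V(t)$. The definition of
$\Sigma_\pm$ ensures that $\omega(|x|)^\mu\le\varpi(v)$. We have
\begin{equation}\label{chain}
\I(F_\pm\circ U_\pm)(x)=F'_\pm(v)\,\I U_\pm(x)
+\int P_\pm\bigl(U_\pm(x+z)\bigr)\,\nu(x,\D z)\,,
\end{equation}
where $P_\pm(y):=F_\pm(y)-F_\pm(v)-F_\pm'(v)(y-v)$. Here $\pm P_\pm\le0$, and
\[
\pm P_\pm(0)=\pm\int_0^v\tau F''_\pm(\tau)\,\D\tau
=-M\int_0^v\varpi(\tau)\,\D\tau\le-\frac M4\,v\,\varpi(v)\,.
\]
By Definition~\ref{DL}(a), there are constants $K$ and $c_1$ such that
$Z:=\{z:e\cdot z<-2t,\ |z|\le Kt\}$ satisfies $\nu(x,Z)\ge c_1t^{-\alpha}$. For
$z\in Z$ and $r_0$ small, \eqref{Theta} gives
\[
\rho_\pm(x+z)\le-t+C\omega\bigl((2K+1)r_0\bigr)Kt\le0\,,
\]
so that $U_\pm(x+z)=0$. Choose $M$ so that $c_1M/4=1+3C_1/2$. Then
\eqref{chain}, Lemma~\ref{Lerror}, \eqref{Vlow} and \eqref{omega} yield
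\begin{equation}\label{gain}
\pm\I(F_\pm\circ U_\pm)(x)\le-\varpi(v)\,V(t)\,t^{-\alpha}\le-c|x|^{a-p}\,,
\qquad x\in\Sigma_\pm\,,
\end{equation}
with $c$ independent of $r_0$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_{R_0/4}$, and supported in
$B_{R_0/2}$. Define
\[
W_+:=\chi\,F_+(U_+)+1-\chi\,,\qquad
W_-:=\chi\,F_-(U_-)-2\bigl(|x|^2\wedge1\bigr)\,.
\]
These functions are continuous, and constant outside $B_1$. The differences
$W_\pm-F_\pm(U_\pm)$ are smooth in $B_{R_0/4}$, and are bounded by
$C(1+|x|)^{\alpha-p}$. By \eqref{basic}, their images under $\I$ are bounded on
$D\cap B_{r_1}$. Since $a<p$, \eqref{gain} shows that $\pm\I W_\pm\le-1$ in
$\Sigma_\pm$ if $r_0$ is small.

For $x\in D\cap B_{R_0}$ we have $\rho_+(x)\ge|x|\omega(|x|)\ge|x|^{1+a}$, and
so $U_+(x)\ge c|x|^{1+a}$ by \eqref{Vlow}. As $a<1$, it follows that
$\Sigma_+=O_+$ for small $r_0$. The same bound gives the lower estimate in (a).
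The upper estimate follows from $\rho_+(x)\le C|x|$ and
Theorem~\ref{T1d}(a)--(b).

If $W_-(x)>0$, then $|x|<R_0/2$ and $U_-(x)>|x|^2$. In particular
$\rho_-(x)>0$, and so $x\in D$. Thus $O_-\subset\Sigma_-$. If in addition
$|x|\ge r_0$, then $V(\rho_-(x))>r_0^2$, and hence $\rho_-(x)\ge c$. Since
$\rho_-$ is Lipschitz and $\{\rho_->0\}\cap B_{R_0}\subset D$, this implies
$d_x\ge\delta_0$ for some $\delta_0>0$. Finally, for $t\le r_0$ and $r_0$ small,
\eqref{Vlow} gives $W_-(te)\ge\frac12V(t/2)-2t^2\ge c\,V(t)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tbdry}]
For (a), let $N=\norm{u}_\infty+\norm{\I u}_{L^\infty(D\cap B_{R_0})}$. By
Lemma~\ref{Lbar}, if $C$ is large, the functions $\pm u-CNW_+$ are nonpositive
outside $O_+$ and are subsolutions in $O_+$. The maximum principle gives
$|u|\le CNW_+$. For (b), if $c$ is small, the function $c(\inf_\cK u)W_--u$ is
nonpositive outside $O_-$ and is a subsolution in $O_-$. Hence it is nonpositive
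everywhere.
\end{proof}

\section{Optimal estimates for the Dirichlet problem}\label{S6}

We return to the operators \eqref{op}. In this section $\alpha\in(1,2)$,
$\beta\in(0,1)$, $\alpha+\beta\ne2$, $\I\in\fK(\beta,\lambda)$, and $D$ is
$C^{1,\mathrm{Dini}}$. Then Condition~\ref{Cond}(K) holds at every
$x_0\in\partial D$ with $e=n(x_0)$, and with $R_0$ and $\omega$ independent of
$x_0$. For $x\in D$ we have $x=x^*+d_x\,n(x^*)$. If $x$ has several nearest
points, any one of them may be used in \eqref{Phi}.

\begin{lemma}\label{LPhi}
The weight $\Phi$ is admissible, and $\Phi\ge c\,\sd^{\alpha}$.
\end{lemma}

\begin{proof}
For $y\in\partial D$ write $\gamma_y=\gamma_{y,n(y)}$ and
$\varphi_y=\varphi_{y,n(y)}$. Since $|\arg\psi|<\pi/2$, we have
$0<\gamma_y<(\alpha+1)/2<\alpha$. This gives the lower bound on $\Phi$. Next,
\[
|\nabla_\xi\psi(y,\xi)|\le C\int\frac{|z|\,(1\wedge|\xi||z|)}{|z|^{d+\alpha}}\,
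\D z\le C|\xi|^{\alpha-1}\,,\qquad
|\psi(y,\xi)-\psi(y',\xi)|\le C|y-y'|^\beta|\xi|^\alpha\,.
\]
Together with \eqref{sector} and the Dini continuity of $n$, this shows that
$|\gamma_y-\gamma_{y'}|\le\tilde\omega(|y-y'|)$ on $(0,\infty)$, for some Dini
modulus $\tilde\omega$.

Let $x,y\in D$ and $R=d_x+|x-y|$. Then $d_y\le R\le2\diam D$ and
$|x^*-y^*|\le2R$. The quantity $\tilde\omega(2R)|\log R|$ is bounded, because
$\tilde\omega(r)\log(1/r)\le\int_r^1\tilde\omega(\tau)\,\D\tau/\tau$ for $r<1$.
Hence
\[
\Phi(y)\le\varphi_{y^*}(R)\le\E^{\tilde\omega(2R)|\log R|}\,\varphi_{x^*}(R)
\le C\,(R/d_x)^{(\alpha+1)/2}\,\Phi(x)\,.\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{Tmain}
Let $\alpha\in(1,2)$ and $\beta\in(0,1)$, with $\alpha+\beta\neq2$. Let
$\I\in\fK(\beta,\lambda)$, let $D$ be a bounded $C^{1,\mathrm{Dini}}$ open set,
and let $f\in C^\beta(\bar D)$. Then \eqref{Dir} has a unique solution
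$u\in C^{\alpha+\beta}_{\rm loc}(D)\cap C(\Rd)$. With $\Phi$ as in \eqref{Phi},
\[
|u|\le C\norm{f}_\infty\,\Phi\quad\text{in } D\,,\qquad
\norm{u}_{\alpha+\beta;\Phi}\le C\norm{f}_{C^\beta(\bar D)}\,,
\]
where $C$ depends only on $d,\alpha,\beta,\lambda$ and $D$. If $f\ge0$ and
$f\not\equiv0$, then also $\inf_D u/\Phi>0$.
\end{theorem}

\begin{proof}
Theorem~\ref{Texist} provides the solution, and
$\norm{u}_\infty\le C\norm{f}_\infty$. Theorem~\ref{Tbdry}(a), applied at $x^*$,
gives $|u(x)|\le C\norm{f}_\infty\Phi(x)$.

For $\eta>0$ let $w_\eta=\Phi+\eta\,\sd^\varepsilon$. By Lemma~\ref{LPhi} these
weights are admissible with a common constant, and $w_\eta\sd^{-\alpha}\ge c$.
By Theorem~\ref{Texist}, $\norm{u}_{\alpha+\beta;w_\eta}<\infty$. So
Lemma~\ref{Lweight} gives
$\norm{u}_{\alpha+\beta;w_\eta}\le C\norm{f}_{C^\beta(\bar D)}$ with $C$
independent of $\eta$, and we let $\eta\to0$.

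Suppose that $f\ge0$ and $f\not\equiv0$. Then $u\ge0$ and $u\not\equiv0$. If
$u(x)=0$ for some $x\in D$, then $-f(x)=\int u(x+z)\,\nu(x,\D z)>0$, which is
impossible. Hence $u$ has a positive minimum on each compact subset of $D$. The
lower bound follows from Theorem~\ref{Tbdry}(b) where $d_x<r_0$, and from the
boundedness of $\Phi$ elsewhere.
\end{proof}

For $y\in\partial D$ and $R\ge1$ let
\[
\mathcal P(y,R):=\int_1^R\arg\psi\bigl(y,\tau\,n(y)\bigr)\,\frac{\D\tau}\tau\,.
\]

\begin{corollary}\label{Ccrit}
Under the hypotheses of Theorem~\ref{Tmain}, the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal P$ is bounded below on $\partial D\times[1,\infty)$.
\item[(ii)] There is a constant $C$ such that
$\norm{u}_{C^{\alpha/2}(\Rd)}+\norm{u}_{\alpha+\beta;\sd^{\alpha/2}}
\le C\norm{f}_{C^\beta(\bar D)}$ for all $f\in C^\beta(\bar D)$.
\item[(iii)] $u\in C^{\alpha/2}(\Rd)$ for some $f\in C^\beta(\bar D)$ with
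$f\ge0$ and $f\not\equiv0$.
\end{itemize}
\end{corollary}

\begin{proof}
If (i) holds, then $\Phi\le C\sd^{\alpha/2}$, and Theorem~\ref{Tmain} bounds the
second norm in (ii). That norm controls the first: use the bound on $\nabla u$
when $x\in D$ and $|x-y|<d_x/2$, and the bound on $u$ otherwise. Clearly (ii)
implies (iii). If (iii) holds, Theorem~\ref{Tbdry}(b) gives
$\varphi_{y,n(y)}(t)\le Cu(y+tn(y))\le Ct^{\alpha/2}$ for all $y\in\partial D$
and $t<r_0$. This implies (i).
\end{proof}

The next corollary restricts only the odd part of the kernel, and only at the
boundary.

\begin{corollary}\label{Codd}
In addition to the hypotheses of Theorem~\ref{Tmain}, suppose that
\begin{equation}\label{odd}
\sup_{y\in\partial D}\,\int_{|z|\le1}\frac{|k(y,z)-k(y,-z)|}{|z|^d}\,\D z<\infty\,.
\end{equation}
Then $\Phi\asymp\sd^{\alpha/2}$. In particular this holds, with any drift, if
$k$ is even in $z$, or if \eqref{ABCcond} is satisfied for some $\theta\ge0$.
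\end{corollary}

\begin{proof}
By \eqref{sector} and the inequality $|t-\sin t|\le C(|t|\wedge|t|^3)$,
\[
|\arg\psi(y,\tau e)|\le\frac{C}{\tau^\alpha}\,|\Im\psi(y,\tau e)|
\le\frac C{\tau^\alpha}\int\bigl(\tau|z|\wedge\tau^3|z|^3\bigr)
\frac{|k(y,z)-k(y,-z)|}{|z|^{d+\alpha}}\,\D z\,.
\]
We have $\int_1^\infty(\tau|z|\wedge\tau^3|z|^3)\,\tau^{-1-\alpha}\,\D\tau
\le C(|z|^\alpha\wedge|z|)$. Hence \eqref{odd} implies that $\mathcal P$ is
bounded.
\end{proof}

Without \eqref{odd}, other rates do occur.

\begin{example}\label{Ex}
Let $D$ be a ball, $f\equiv1$, and $k(z)=1+g(|z|)z_1/|z|$, where $g$ is
measurable and $|g|\le\frac12$. For a unit vector $n$ we have
$\Re\psi(\tau n)=c_0\tau^\alpha$. In $\Im\psi(\tau n)$ the component of $z$
orthogonal to $n$ cancels by symmetry. We find
\[
\tan\arg\psi(\tau n)=n_1\int_0^\infty g(r/\tau)\,\Lambda(\D r)\,,
\]
where $\Lambda$ is the image under $z\mapsto|z|$ of the positive measure
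$c_0^{-1}z_1(z_1-\sin z_1)|z|^{-1-d-\alpha}\,\D z$. It has finite mass
$\Lambda_0>0$, and its mass outside $[1/K,K]$ is $O(K^{1-\alpha})$. We write
$n_1$ for the first coordinate of $n(x^*)$, and apply Theorem~\ref{Tmain}.

(i) If $g$ is constant, then
$u\asymp d_x^{\,\alpha/2+\pi^{-1}\arctan(\Lambda_0gn_1)}$. This is the strictly
stable case of \cite{DRSV,Jus}.

(ii) If $g(r)=g_0/\log(1/r)$ for small $r$, then
$\arg\psi(\tau n)=g_0\Lambda_0n_1/\log\tau+O\bigl((\log\tau)^{-2}\bigr)$ as
$\tau\to\infty$. Hence, near the boundary,
\[
u(x)\asymp d_x^{\alpha/2}\,\bigl(\log(1/d_x)\bigr)^{-g_0\Lambda_0n_1/\pi}\,.
\]
For $g_0\ne0$ we get $u\notin C^{\alpha/2}(\Rd)$, although $k(z)\to1$ as
$z\to0$. Thus \eqref{odd} cannot be replaced by the continuity of $k$ at $z=0$.

(iii) Let $g=(-1)^j/2$ on $(r_{j+1},r_j]$, where $r_j=\exp(-j!)$. The ratio
$\log\varphi(t)/\log t$ is the mean of $\gamma$ over $(t,1)$ with respect to
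$\D r/r$, and for $t=r_{j+1}$ the last interval carries almost all the mass.
Therefore, along each normal, $\log u(x)/\log d_x$ has lower and upper limits
$\frac\alpha2\mp\frac1\pi\arctan(\Lambda_0|n_1|/2)$. No boundary exponent exists
at points with $n_1\neq0$.
\end{example}

\section{Mean exit times and the stochastic representation}\label{S7}

Let $\alpha\in(0,2)$, and let $\I\in\fL(\lambda)$ have coefficients defined on
$\Rd$. As in \cite{ABC}, we assume that we are given a strong Markov process $X$
with c\`adl\`ag paths which solves the martingale problem for $\I$ on
$C_b^2(\Rd)$ from every starting point. Its filtration is taken to satisfy the
usual conditions.

\begin{theorem}\label{Texit}
\textup{(a)} Suppose that Condition~\ref{Cond} holds at every
$x_0\in\partial D$, with $e=n(x_0)$ and with common $R_0$ and $\omega$. Then
\[
\Exp_x[\tau(D)]\asymp\Phi(x)\,,\qquad x\in D\,,
\]
with constants depending only on $d,\alpha,\lambda,R_0,\omega$ and $\diam D$.

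\textup{(b)} Under the hypotheses of Theorem~\ref{Texist}, the solution of
\eqref{Dir} is $u(x)=\Exp_x\bigl[\int_0^{\tau(D)}f(X_t)\,\D t\bigr]$.
\end{theorem}

\begin{proof}
Take $g\in C_b^2(\Rd)$ with $0\le g\le1$, vanishing on a ball which contains
$\bar D$, and equal to $1$ outside the doubled ball. Then $\I g\ge c$ in $D$.
By optional stopping, $v(x):=\Exp_x[\tau(D)]\le C$. Similarly, a bump function
which equals $1$ at $x$ and is supported in $B_\delta(x)\subset D$ shows that
$v\ge c(\delta)>0$ on $D\cap\{\sd\ge\delta\}$.

Next let $O\subset D$ be open. Let $g$ be bounded and uniformly continuous on
$\Rd$, and locally of class $C^{\alpha+\eta}$ in $O$ for some $\eta>0$. Suppose
that $\I g$ is bounded on one side in $O$. We claim that
\begin{equation}\label{Dynkin}
\Exp_x\bigl[g(X_{\tau(O)})\bigr]
=g(x)+\Exp_x\biggl[\int_0^{\tau(O)}\I g(X_t)\,\D t\biggr]\,,\qquad x\in O\,.
\end{equation}
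Let $O_m=\{y\in O:\dist(y,\partial O)>1/m\}$. The mollifications of $g$ converge
to $g$ uniformly on $\Rd$. By \eqref{basic}, their images under $\I$ converge to
$\I g$ uniformly on $O_m$. So \eqref{Dynkin} holds for $O_m$. C\`adl\`ag
solutions of the martingale problem are quasi-left continuous
\cite[Theorem~4.3.12]{EK}. Hence $\tau(O_m)\uparrow\tau(O)$ and
$X_{\tau(O_m)}\to X_{\tau(O)}$ almost surely, and \eqref{Dynkin} follows by
bounded and monotone convergence. Taking $O=D$ and $g=u$ proves (b).

For (a), both $v(x)$ and $\Phi(x)$ are comparable to $1$ if $d_x\ge r_0$. If
$d_x<r_0$, we use the barriers of Lemma~\ref{Lbar} at $x^*$. Then
$x=x^*+d_xn(x^*)$ lies in $O_+\cap O_-$. We have $v\le CW_+$ outside $O_+$, and
$v\ge cW_-$ outside $O_-$. By the strong Markov property and \eqref{Dynkin},
\begin{align*}
v(x)&=\Exp_x\bigl[\tau(O_+)+v(X_{\tau(O_+)})\bigr]
\le C\,\Exp_x\bigl[\tau(O_+)+W_+(X_{\tau(O_+)})\bigr]\le CW_+(x)\le C\Phi(x)\,,\\
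v(x)&\ge\Exp_x\bigl[v(X_{\tau(O_-)})\bigr]
\ge c\,\Exp_x\bigl[W_-(X_{\tau(O_-)})\bigr]\ge c\,W_-(x)\ge c\,\Phi(x)\,.\qedhere
\end{align*}
\end{proof}

\begin{example}
Let $X$ be a strong Markov solution of $\D X_t=S(X_{t-})\,\D Z_t$, where $Z$ has
independent standard symmetric $\alpha$-stable coordinates, $\alpha\in(0,2)$.
Suppose that the matrix $S$ is H\"older continuous and bounded, with bounded
inverse. The measures $\nu(x,\cdot)$ are carried by the lines spanned by the
columns $S_j(x)$, so for $d\ge2$ they are singular. The symbol
$\sum_j|S_j(x)\cdot\xi|^\alpha$ is real and satisfies (L). By
Theorem~\ref{Texit}, $\Exp_x[\tau(D)]\asymp d_x^{\alpha/2}$ in every bounded
$C^{1,\beta}$ open set.
\end{example}

\end{document}
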